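\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\oM{{\overline{\mathcal{M}}}}
\def\N{\mathcal{N}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Id{\mathrm{Id}}
\def\irr{\mathrm{irr}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Aut}{Aut}

\title[A short proof of tautological relations]
{A short proof of the tautological relations in Hodge field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Losev, Shadrin, and Shneiberg proved that the correlators of a cyclic
Hodge algebra satisfy all tautological relations. We give a short direct
proof of this theorem, in all genera and with all descendants.

We read the sum over graphs as a cohomology class and obtain its
factorization from one homotopy formula at a node. The work lies in a linear
identity among divisors. It follows from two observations: in genus zero its
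coefficients are sums of brackets, and in positive genus the handle element
annihilates every derivation. The proof uses neither the Givental group nor
any evaluation of integrals of $\psi$-classes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to explain, by an elementary argument, why the
Feynman graphs of a \emph{cyclic Hodge algebra} obey the universal equations of
Gromov-Witten theory.

These graphs go back to the action functional of Bershadsky, Cecotti, Ooguri,
and Vafa~\cite{bcov}. Barannikov and Kontsevich~\cite{bk} showed that its
critical value solves the WDVV equation. Losev and Shadrin~\cite{ls} added the
$1/12$-axiom and obtained Getzler's relation in genus one, and further relations
in low genus were checked in~\cite{s,ss}.

The general theorem is due to Losev, Shadrin, and Shneiberg~\cite{lss}. They
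defined correlators with arbitrary descendants and proved that every
tautological relation holds for them. Their proof has four steps. Graphical
lemmas restrict the graphs that contribute. Identities among integrals of
$\psi$-classes give a Main Lemma, which trades the differential $Q$ for
$\psi G_-$. This lemma is applied at all nodes of a stratum, and the unwanted
terms are cancelled against one another. Finally, the remaining coefficients are
identified with intersection numbers.

A second proof was found by Shadrin~\cite{sbcov}. He identified the potential
with the result of applying an element of Givental's group~\cite{giv} to a
topological field theory. The last two steps are then replaced by a
$\Z_2$-graded version of the theorem of Faber, Shadrin, Zvonkine, Kazarian, and
Teleman that this group acts on cohomological field theories~\cite{fsz,tel}. One
must still verify that $zG_-$ preserves the topological field theory. Invariance
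of this kind was later studied in genus zero by Khoroshkin, Markarian, and
Shadrin~\cite{kms}, and in genera zero and one, for operators of any order, by
Dotsenko, Shadrin, and Vallette~\cite{dsv}.

Our proof needs no group action and makes that verification short. The sum over
graphs defines a class $\Omega_{g,n}$ on $\oM_{g,n}$. Its restriction to a
boundary divisor carries the bivector $[\Id]-(\psi'+\psi'')[G_-G_+]$ at the
node, whereas Gromov-Witten theory asks for the bivector $[\Pi_0]$. The
difference is exact:
\begin{equation}\label{intro}
[\Id]-(\psi'+\psi'')[G_-G_+]-[\Pi_0]=D[G_+],\qquad D=Q-\psi G_-.
\end{equation}
So it suffices to show that $\Omega_{g,n}$ vanishes on the image of $D$, and
this reduces to a linear identity among divisors. In genus zero the Leibniz rule
for the bracket turns the identity into the known formula for $\psi_i+\psi_j$.
In positive genus it is controlled by the fact that a commutator has supertrace
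zero. Only one node is considered at a time, so there are no cancellations to
follow and no coefficients to identify.

Several ideas here are taken from the papers above. The Main Lemma (for
correlators), the use of $G_+$ as a homotopy at a node, the role of excess
intersection, and the treatment of the unit come from~\cite{lss}. The view of
the construction as a $Q$-closed cohomological field theory comes
from~\cite{sbcov}. Our divisor identity is the invariance under $zG_-$ just
mentioned, written for classes, and topological recursion relations are also the
tool used for such invariance in~\cite{dsv}. The vanishing in higher genus is due
to Tillmann~\cite{t} in topology and to Shadrin~\cite{s} in graph calculus. Our
contribution consists of the proofs of Lemmas~\ref{handle} and~\ref{divisor} and
of the direct passage from them to the theorem. No result of these papers is
assumed. The only outside input is the standard geometry listed in
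Section~\ref{facts}.

\subsection{Organization of the paper}

Sections~\ref{sec-moduli} and~\ref{sec-hodge} fix the notation for moduli spaces
and for Hodge field theory. The theorem is stated in
Section~\ref{sec-statement} and proved in
Sections~\ref{sec-vanishing}--\ref{sec-proof}.

\section{Moduli spaces of curves}\label{sec-moduli}

In this section we collect the geometry that we need. Moduli spaces are regarded
as stacks, cohomology has complex coefficients, and $2g-2+n>0$.

\subsection{Stable graphs and sets of nodes}

For a stable dual graph $\Gamma$ of genus $g$ with $n$ labeled leaves, let
$\oM_\Gamma=\prod_w\oM_{g(w),n(w)}$ be the product over its vertices, and let
$\xi_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$ be the gluing map. We put
\begin{equation}
\delta_\Gamma=\frac{1}{|\Aut\Gamma|}\,\xi_{\Gamma*}1 .
\end{equation}
The letter $\Phi$ always denotes a graph with one edge. The classes
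$\delta_\Phi$ are the boundary divisors $\delta_\irr$ and $\delta_{h,S}$; the
latter separates a component of genus $h$ with the marked points
$S\subset\{1,\dots,n\}$. We write $\psi',\psi''$ for the $\psi$-classes on
$\oM_\Phi$ at the two branches of the node.

Let $A$ be a set of nodes of a stable curve $C$. It defines a stable graph
$\Gamma(C,A)$, whose edges are the elements of $A$ and whose vertices are the
connected components of the normalization of $C$ at $A$. The stack $\N_{g,n}$ of
pairs $(C,A)$ is the disjoint union of the quotients $[\oM_\Gamma/\Aut\Gamma]$.
Let $\nu\colon\N_{g,n}\to\oM_{g,n}$ forget $A$. A sum
$\sum_\Gamma t_\Gamma\delta_\Gamma$ is then the push-forward under $\nu$ of the
locally constant function $t_{\Gamma(C,A)}$. This description takes care of the
automorphism factors.

\subsection{Standard facts}\label{facts}

For the description of $\N_{g,n}$ and the first two facts below,
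see~\cite[Chapters~XII and~XVII]{acg} and~\cite[Appendix~A]{grpa}. For the
third, see~\cite[Theorem~2.2]{ac}.

\begin{enumerate}
\item[(F1)] The smoothing parameters $s_q$ of the nodes $q$ of $C$ are part of a
coordinate system on its deformation space. The branch of $\N_{g,n}$ through
$(C,A)$ is given by $s_q=0$, $q\in A$. The normal bundle of $\xi_\Phi$ has first
Chern class $-\psi'-\psi''$.

\item[(F2)] Let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forget the last point. Then
$\pi^*\xi_{\Gamma*}1=\sum_w\xi_{\Gamma_w*}1$, where $\Gamma_w$ is $\Gamma$ with
the leaf $n+1$ attached to the vertex $w$. Also,
$\pi^*\psi_i=\psi_i-\delta_{0,\{i,n+1\}}$.

\item[(F3)] On $\oM_{0,n}$, for distinct $i,j,k$, we have
$\psi_i=\sum_{i\in S;\ j,k\notin S}\delta_{0,S}$. On $\oM_{1,n}$ we have
\begin{equation}\label{trr1}
\psi_i=\frac1{12}\,\delta_\irr+\sum_{i\in S}\delta_{0,S}.
\end{equation}
Both sums run over sets with $|S|\geq2$.
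\end{enumerate}

Adding the genus zero relations for $(i;j,k)$ and $(j;i,k)$, we get
\begin{equation}\label{trr0}
\psi_i+\psi_j=\sum_{i\in S,\ j\notin S}\delta_{0,S}
\qquad\text{on }\oM_{0,n}.
\end{equation}

\subsection{Tautological relations}

For $b=(b_1,\dots,b_l)$ with $b_j\geq0$, let $\kappa_b$ be the push-forward of
$\prod_j\psi_{n+j}^{b_j+1}$ from $\oM_{g,n+l}$ to $\oM_{g,n}$. A
\emph{$\psi$-$\kappa$-stratum} is a class
\begin{equation}\label{stratum}
X=\xi_{\Gamma*}\Bigl(\prod_h\psi_h^{a_h}\prod_w\kappa_{b(w)}\Bigr),
\end{equation}
where $h$ runs over all half-edges of $\Gamma$, leaves included. A
\emph{tautological relation} is a linear combination of such classes that
vanishes in $H^*(\oM_{g,n})$.

\section{Correlators in Hodge field theory}\label{sec-hodge}

In this section we recall the construction of~\cite{lss}. We abbreviate $G_-$
to $G$.

\subsection{Cyclic Hodge algebras}

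Let $H$ be a supercommutative associative $\C$-algebra with unit $1$. It is
finite-dimensional, as the supertraces and bivectors in the construction
require. Let $\int\colon H\to\C$ be an even functional such that
$(a,b)=\int ab$ is non-degenerate, and let $Q,G$ be odd operators. We write
$\tilde a$ for the parity of $a$, and $a\cdot$ for multiplication by $a$. The
axioms of a cyclic Hodge algebra are as follows.

\begin{enumerate}
\item[(A1)] $Q^2=G^2=QG+GQ=0$.

\item[(A2)] $H=H_0\oplus H_4$, where $1\in H_0$, both operators vanish on $H_0$,
and $H_4$ has a basis made of quadruples $e,Qe,Ge,QGe$.

\item[(A3)] $Q$ is a derivation.

\item[(A4)] For every $a$, the bracket
$\{a,b\}=G(ab)-G(a)b-(-1)^{\tilde a}aG(b)$ is a derivation in $b$. Written out,
this is the $7$-term relation.

\item[(A5)] $\str(G\circ a\cdot)=\frac1{12}\str(G(a)\cdot)$.

\item[(A6)] $(Qa,b)=-(-1)^{\tilde a}(a,Qb)$ and
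$(G_\pm a,b)=(-1)^{\tilde a}(a,G_\pm b)$.
\end{enumerate}

Here $G_+$ sends $Qe$ to $e$ and $QGe$ to $Ge$, and it vanishes on $e$, $Ge$,
and $H_0$. Let $\Pi_0$ and $\Pi_4$ be the projections to the two summands. On
each quadruple one checks that $GG_+=-G_+G$ and $QG_++G_+Q=\Pi_4$. Hence the
even operator $K=GG_+$ satisfies
\begin{equation}\label{K}
K^2=GK=KG=0,\qquad KH_0=0,\qquad QK-KQ=-G.
\end{equation}

\subsection{Bivectors}

All tensor operations follow the Koszul sign rule. Let
$[\Id]=\sum_k x_k\otimes y_k$ be the inverse of the scalar product, so that
$\sum_k x_k(y_k,a)=a$, and put $[B]=(B\otimes1)[\Id]$ for any operator $B$. Then
$\sum_k\int B(x_k)y_k=\str B$, as required in~\cite{lss}. By (A6), the bivectors
$[G]$, $[G_+]$, $[K]$, and $[\Pi_0]$ are symmetric. In particular, $[\Pi_0]$ lies
in $H_0\otimes H_0$ and is the inverse of the scalar product of $H_0$.

Let $Q^{(i)}$ and $G^{(i)}$ denote the action on the $i$-th tensor factor. Axiom
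(A6) gives $Q^{(2)}[B]=-(-1)^{\tilde B}[BQ]$ and
$G^{(2)}[B]=(-1)^{\tilde B}[BG]$. Therefore
\begin{align}
(Q^{(1)}+Q^{(2)})[K]&=-[G], & G^{(1)}[K]&=G^{(2)}[K]=0, \label{onK}\\
(Q^{(1)}+Q^{(2)})[G_+]&=[\Pi_4], & G^{(1)}[G_+]&=G^{(2)}[G_+]=[K].\label{onG}
\end{align}

\subsection{Correlators}

The \emph{handle element} $E=\sum_k x_ky_k$ is even and satisfies
\begin{equation}\label{E}
\int Ea=\str(a\cdot).
\end{equation}
To a vertex of genus $g$ with $n$ half-edges we assign the form
\begin{equation}
\omega_{g,n}(a_1\otimes\dots\otimes a_n)=\int E^ga_1\cdots a_n .
\end{equation}
Let $\omega_\Gamma$ be the product of these forms over the vertices of $\Gamma$.
An edge carrying $[\Id]$ may be contracted without changing the value of
$\omega_\Gamma$. Indeed, such an edge either merges two vertices or, if it is a
loop, inserts one more factor $E$.

For $v=v_1\otimes\dots\otimes v_n\in H^{\otimes n}$, let $T_\Gamma(v)$ be the
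value of $\omega_\Gamma$ with $[K]$ on every edge and $v_i$ on the $i$-th leaf.
The correlators are
\begin{equation}\label{correlator}
\langle\tau_{a_1}(v_1)\dots\tau_{a_n}(v_n)\rangle_g
=\sum_\Gamma\frac{T_\Gamma(v)}{|\Aut\Gamma|}
\int_{\oM_\Gamma}\psi_1^{a_1}\cdots\psi_n^{a_n},
\end{equation}
where the sum is over stable graphs of genus $g$ with $n$ leaves. This is the
definition in~\cite[Section~4.4]{lss}, where our edges are called heavy and a
vertex of genus $h$ is drawn with $h$ empty loops.

Define
\begin{equation}\label{Omega}
\Omega_{g,n}(v)=\sum_\Gamma T_\Gamma(v)\,\delta_\Gamma\in H^*(\oM_{g,n}).
\end{equation}
Since $\xi_\Gamma^*\psi_i=\psi_i$ for each leaf, the
correlator~\eqref{correlator} equals
$\int_{\oM_{g,n}}\Omega_{g,n}(v)\prod_i\psi_i^{a_i}$. We write $\Omega_\Gamma$
for the product of the $\Omega_{g(w),n(w)}$ over the vertices of $\Gamma$. It is
an even multilinear form with values in $H^*(\oM_\Gamma)$.

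\section{Tautological equations}\label{sec-statement}

\subsection{Statement}

Gromov-Witten theory associates to the stratum~\eqref{stratum} and to
$v\in H_0^{\otimes n}$ the following expression $\langle X\rangle(v)$. At each
vertex $w$ we put the multilinear form
\begin{equation}\label{vertexform}
\Bigl\langle\prod_{h\text{ at }w}\tau_{a_h}(\,\cdot\,)
\prod_j\tau_{b_j(w)+1}(1)\Bigr\rangle_{g(w)},
\end{equation}
and we contract these forms with $[\Pi_0]$ on the edges and $v$ on the leaves.

\begin{theorem}[Main Theorem of~\cite{lss}]\label{main}
If $\sum_jc_jX_j=0$ is a tautological relation on $\oM_{g,n}$, then
$\sum_jc_j\langle X_j\rangle(v)=0$ for all $v\in H_0^{\otimes n}$.
\end{theorem}

The pull-backs of a relation, multiplied by monomials in $\psi$-classes, are
again tautological relations. So the theorem includes the whole system of
differential equations attached to a relation.

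We deduce it from the fact that $\Omega$ restricts to a cohomological field
theory on $H_0$ in the sense of~\cite{km}. Equivariance under permutations and
the equality $\Omega_{0,3}(1\otimes a\otimes b)=(a,b)$ hold by definition. The
remaining axioms are these.

\begin{theorem}\label{cohft}
For $v\in H_0^{\otimes n}$ and every one-edge graph $\Phi$,
\begin{align}
\xi_\Phi^*\Omega_{g,n}(v)&=\Omega_\Phi([\Pi_0]\otimes v),\label{gluing}\\
\pi^*\Omega_{g,n}(v)&=\Omega_{g,n+1}(v\otimes1).\label{unit}
\end{align}
\end{theorem}

\subsection{Organization of the proof}

Section~\ref{sec-vanishing} is a computation in the algebra $H$. In
Section~\ref{sec-lemma} we use it to prove the divisor identity, and we apply
this identity at every vertex to get the Main Lemma. Section~\ref{sec-proof}
contains the restriction to a boundary divisor and the proofs of both theorems.

\section{Vanishing in higher genus}\label{sec-vanishing}

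In this section $E$ also denotes the operator of multiplication by $E$.

\begin{lemma}\label{handle}
\begin{enumerate}
\item $EY=0$ for every even or odd derivation $Y$ of $H$.
\item $EG$ is a derivation.
\item $E^rGE^s=0$ whenever $r+s\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a,b\in H$ be homogeneous. Since $aY$ is a derivation, multiplication by
$aY(b)$ is the supercommutator of $aY$ and $b\cdot$, and so it has supertrace
zero. By~\eqref{E}, $\int EaY(b)=0$ for all $a$. Hence $EY(b)=0$.

(2) Applying (1) to the derivation $\{a,\cdot\}$ gives $E\{a,b\}=0$. This is the
Leibniz rule for $EG$.

(3) By (1) and (2), $E^2G=0$. Taking adjoints, $GE^2=0$. By (2),
\[
EG(Ea)=EG(E)\,a+E^2G(a)=EG(E)\,a .
\]
The element $G(E)$ is odd, so $G(E)b$ has square zero for every homogeneous $b$.
Thus $\int EG(E)b=\str(G(E)b\cdot)=0$. Hence $EG(E)=0$, and the operator $EGE$
vanishes too.
\end{proof}

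\section{Main Lemma}\label{sec-lemma}

\subsection{Statement}

Put $D=\sum_{i=1}^n(Q^{(i)}-\psi_iG^{(i)})$. We extend $\Omega_{g,n}$ linearly
over the ring of $\psi$-classes.

\begin{lemma}[Main Lemma]\label{mainlemma}
$\Omega_{g,n}(Dv)=0$ for all $v\in H^{\otimes n}$.
\end{lemma}

The version for correlators in~\cite{lss} is printed with the opposite sign in
front of $\psi G_-$. With the Koszul rule the sign is the one above.

\subsection{The divisor identity}

We begin with the lowest degree in which the lemma involves $G$.

\begin{lemma}\label{divisor}
For all $v\in H^{\otimes n}$, the following holds in $H^2(\oM_{g,n})$:
\begin{equation}\label{div}
\sum_\Phi\omega_\Phi([G]\otimes v)\,\delta_\Phi
=\sum_{i=1}^n\omega_{g,n}(G^{(i)}v)\,\psi_i .
\end{equation}
\end{lemma}

\begin{proof}
We first remove the signs. Extend the scalars to a Grassmann algebra, and
multiply $G$ and each odd $v_i$ by separate odd generators. The
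identity~\eqref{div} is recovered as the coefficient of the product of these
generators. Now all $v_i$ are even, and $G$ has become an even self-adjoint
operator $\Delta$. On even elements, (A4), (A5), and Lemma~\ref{handle} hold for
$\Delta$ without signs.

Write $v_S=\prod_{i\in S}v_i$, $N=\{1,\dots,n\}$, and
\[
f_h(S)=\int E^{g-h}\,v_{N\setminus S}\;\Delta(E^hv_S).
\]
In~\eqref{div} the coefficient of $\delta_{h,S}$ is $f_h(S)$, and that of
$\psi_i$ is $f_0(\{i\})$. For $g\geq1$, by (A5) and~\eqref{E}, the coefficient
of $\delta_\irr$ is
\[
\str(\Delta\circ E^{g-1}v_N\cdot)
=\frac1{12}\int E\,\Delta(E^{g-1}v_N)=\frac1{12}f_{g-1}(N).
\]

\emph{Genus $0$.} Since $\Delta$ is self-adjoint and $\Delta(1)=0$, we have
$\int\{a,b\}=-2\int\Delta(a)b$. The bracket is symmetric and is a derivation in
each argument. Therefore
\[
f_0(S)=-\frac12\int\{v_S,v_{N\setminus S}\}
=\sum_{i\in S,\ j\notin S}c_{ij},\qquad
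c_{ij}=-\frac12\int\{v_i,v_j\}\,v_{N\setminus\{i,j\}} .
\]
So \eqref{div} is the sum over $i<j$ of the relations~\eqref{trr0} with the
coefficients $c_{ij}$.

\emph{Genus $1$.} Here $f_0(S)=\int v_{N\setminus S}\,E\Delta(v_S)$, and
$E\Delta$ is a derivation by Lemma~\ref{handle}(2). Therefore
$f_0(S)=\sum_{i\in S}f_0(\{i\})$ for every $S$, including $S=N$. So \eqref{div}
is the sum over $i$ of the relations~\eqref{trr1} with the coefficients
$f_0(\{i\})$.

\emph{Genus at least $2$.} All $f_h(S)$ vanish by Lemma~\ref{handle}(3).
\end{proof}

\subsection{Proof of Main Lemma}

Each vertex form is $Q$-invariant. Indeed,
$\omega_{g,n}(\sum_iQ^{(i)}v)=\int E^gQ(v_1\cdots v_n)$, which vanishes by (A6)
for $g=0$ and by Lemma~\ref{handle}(1) for $g>0$. So applying $Q$ at all
half-edges of a graph and summing gives zero. By~\eqref{onK},
\begin{equation}\label{Qsum}
\Omega_{g,n}\Bigl(\sum_iQ^{(i)}v\Bigr)
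=\sum_\Gamma\sum_{p}T_{\Gamma,p}(v)\,\delta_\Gamma .
\end{equation}
Here $p$ runs over the edges of $\Gamma$, and $T_{\Gamma,p}$ is $T_\Gamma$ with
$[G]$ in place of $[K]$ on $p$. Bivectors are always written to the left of $v$.

The right hand side of~\eqref{Qsum} is a push-forward from the stack of triples
$(C,A,p)$ with $p\in A$. Such a triple is the same as a pair $(C,B)$, where
$B=A\setminus\{p\}$, together with a node $p$ on one of the connected components
of the normalization of $C$ at $B$. Let us group the terms by the graph
$\Gamma'=\Gamma(C,B)$ and by its vertex $w$ that contains $p$. Forgetting $p$
produces the left hand side of~\eqref{div} at $w$, and leaves the other vertices
and edges as they are in $T_{\Gamma'}$. By Lemma~\ref{divisor}, the
sum~\eqref{Qsum} equals
\[
\sum_{\Gamma'}\frac1{|\Aut\Gamma'|}\,\xi_{\Gamma'*}\sum_h\psi_h\,
\omega_{\Gamma'}\bigl(G^{(h)}([K]\otimes\dots\otimes[K]\otimes v)\bigr),
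\]
where $h$ runs over all half-edges of $\Gamma'$. If $h$ belongs to an edge, its
term vanishes by~\eqref{onK}. The leaves contribute
$\sum_i\psi_i\,\Omega_{g,n}(G^{(i)}v)$. This proves Lemma~\ref{mainlemma}.\qed

\section{Proof of Theorems~\ref{main} and~\ref{cohft}}\label{sec-proof}

\subsection{Restriction to a divisor}

The next formula would hold with any even symmetric bivector in place of $[K]$.

\begin{lemma}\label{restriction}
For all $v\in H^{\otimes n}$,
\[
\xi_\Phi^*\Omega_{g,n}(v)
=\Omega_\Phi\Bigl(\bigl([\Id]-(\psi'+\psi'')[K]\bigr)\otimes v\Bigr).
\]
\end{lemma}

\begin{proof}
A point of $\oM_\Phi$ is a curve $C$ with a distinguished node $p$ whose branches
are labeled. The fiber product of $\xi_\Phi$ and $\nu$ parametrizes such curves
together with a set $A$ of nodes. It is the disjoint union of two parts, with
$p\notin A$ and with $p\in A$. Each part is identified, by
$B=A\setminus\{p\}$, with the stack of points of $\oM_\Phi$ equipped with a set
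$B$ of further nodes.

By (F1), the intersection is transverse along the first part, and along the
second the excess bundle is the normal bundle of $\xi_\Phi$. By the excess
intersection formula, $\xi_\Phi^*\Omega_{g,n}(v)$ is the push-forward to
$\oM_\Phi$ of
\[
T_{\Gamma(C,B)}(v)-(\psi'+\psi'')\,T_{\Gamma(C,B\cup\{p\})}(v).
\]
Both terms are contractions over the graph $\Gamma(C,B\cup\{p\})$ with $[K]$ on
the edges in $B$. The second has $[K]$ on $p$. The first has $[\Id]$ on $p$,
because contracting $p$ gives $\Gamma(C,B)$. After cutting the edge $p$, we
recognize the definition of $\Omega_\Phi$.
\end{proof}

\subsection{Factorization}

Let $D$ now denote the sum of $Q^{(h)}-\psi_hG^{(h)}$ over all half-edges of
$\Phi$. The Main Lemma, applied at each vertex of $\Phi$, gives
$\Omega_\Phi\circ D=0$. If $v\in H_0^{\otimes n}$, then $Q$ and $G$ annihilate
all its factors, and~\eqref{onG} gives
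\begin{equation}\label{homotopy}
D([G_+]\otimes v)=\bigl([\Pi_4]-(\psi'+\psi'')[K]\bigr)\otimes v .
\end{equation}
Since $[\Id]=[\Pi_0]+[\Pi_4]$, Lemma~\ref{restriction} becomes
\[
\xi_\Phi^*\Omega_{g,n}(v)
=\Omega_\Phi\bigl([\Pi_0]\otimes v+D([G_+]\otimes v)\bigr)
=\Omega_\Phi([\Pi_0]\otimes v).
\]
This is~\eqref{gluing}.

\subsection{The unit}

Consider a graph in the sum defining $\Omega_{g,n+1}(v\otimes1)$, and delete the
leaf $n+1$.

Suppose that the result $\Gamma$ is stable. Then our graph is some $\Gamma_w$,
its automorphism group is the stabilizer of $w$ in $\Aut\Gamma$, and
$T_{\Gamma_w}(v\otimes1)=T_\Gamma(v)$. By (F2), the graphs of this kind add up
to $\pi^*\Omega_{g,n}(v)$.

Suppose that the result is unstable. Since $2g-2+n>0$, the deleted leaf was
attached to a trivalent vertex of genus zero, which also meets either two
distinct edges, or an edge and a leaf $i$. With $1$ inserted, the form at this
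vertex is the scalar product. So the contraction contains $[K^2]$ or $Kv_i$, and
both vanish by~\eqref{K}.

This proves~\eqref{unit} and completes the proof of Theorem~\ref{cohft}.\qed

\subsection{Proof of Theorem~\ref{main}}

It is enough to show that every $\psi$-$\kappa$-stratum satisfies
\begin{equation}\label{pairing}
\langle X\rangle(v)=\int_{\oM_{g,n}}X\cdot\Omega_{g,n}(v),
\end{equation}
because the right hand side depends only on the cohomology class of $X$.

The map $\xi_\Gamma$ is a composition of one-edge gluings, and
$[\Pi_0]\in H_0\otimes H_0$. So we may iterate~\eqref{gluing}, which gives
\[
\xi_\Gamma^*\Omega_{g,n}(v)
=\Omega_\Gamma([\Pi_0]\otimes\dots\otimes[\Pi_0]\otimes v).
\]
By the projection formula, it remains to prove~\eqref{pairing} for a single
vertex, that is, for $X=\kappa_b\prod_i\psi_i^{a_i}$.

Let $\rho\colon\oM_{g,n+l}\to\oM_{g,n}$ forget the last $l$ points.
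By~\eqref{unit},
\[
\int_{\oM_{g,n}}X\cdot\Omega_{g,n}(v)
=\int_{\oM_{g,n+l}}\Omega_{g,n+l}(v\otimes1^{\otimes l})
\prod_i\rho^*\psi_i^{a_i}\prod_j\psi_{n+j}^{b_j+1}.
\]
By (F2), $\psi_i-\rho^*\psi_i$ is the sum of the divisors
$\delta_{0,\{i\}\cup S}$ over non-empty sets $S$ of forgotten points. The product
$\prod_j\psi_{n+j}^{b_j+1}$ vanishes on each of them, since it has degree at
least $|S|$ on the factor $\oM_{0,|S|+2}$ of dimension $|S|-1$. So we may replace
$\rho^*\psi_i$ by $\psi_i$, and the integral becomes the
correlator~\eqref{vertexform}.\qed

\subsubsection{Remark}

The string and dilaton equations follow from~\eqref{unit} as in Gromov-Witten
theory. Also, all the geometric facts we used hold modulo rational equivalence,
so Theorem~\ref{cohft} is true in the Chow rings with complex coefficients.

\subsection{An interpretation of the proof}

Formulas~\eqref{onK} and~\eqref{onG} describe the two places where the Hodge
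decomposition matters. On an inner edge, $Q$ turns $[K]$ into $[G]$, and the
divisor identity carries $G$ to the leaves, where it acquires a $\psi$-class. At
a node, the same term $\psi G$ turns the homotopy $[G_+]$ back into $[K]$, with
exactly the factor $-\psi'-\psi''$ that the normal bundle supplies. This
coincidence is formula~\eqref{intro}, and it is why the graph sum factorizes
through $H_0$.

\begin{thebibliography}{00}

\bibitem{ac} E.~Arbarello, M.~Cornalba, Calculating cohomology groups of moduli
spaces of curves via algebraic geometry, Publ. Math. IH\'ES \textbf{88} (1998),
97--127.

\bibitem{acg} E.~Arbarello, M.~Cornalba, P.~Griffiths, Geometry of algebraic
curves, Vol.~II, Grundlehren Math. Wiss. 268, Springer, Heidelberg, 2011.

\bibitem{bk} S.~Barannikov, M.~Kontsevich, Frobenius manifolds and formality of
Lie algebras of polyvector fields, Internat. Math. Res. Notices \textbf{1998},
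no.~4, 201--215.

\bibitem{bcov} M.~Bershadsky, S.~Cecotti, H.~Ooguri, C.~Vafa, Kodaira-Spencer
theory of gravity and exact results for quantum string amplitudes, Comm. Math.
Phys. \textbf{165} (1994), 311--427.

\bibitem{dsv} V.~Dotsenko, S.~Shadrin, B.~Vallette, Givental group action on
topological field theories and homotopy Batalin-Vilkovisky algebras, Adv. Math.
\textbf{236} (2013), 224--256; arXiv:1112.1432.

\bibitem{fsz} C.~Faber, S.~Shadrin, D.~Zvonkine, Tautological relations and the
$r$-spin Witten conjecture, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010),
621--658.

\bibitem{giv} A.~Givental, Gromov-Witten invariants and quantization of
quadratic Hamiltonians, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{grpa} T.~Graber, R.~Pandharipande, Constructions of nontautological
classes on moduli spaces of curves, Michigan Math. J. \textbf{51} (2003),
93--109.

\bibitem{kms} A.~Khoroshkin, N.~Markarian, S.~Shadrin, Hypercommutative operad
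as a homotopy quotient of BV, Comm. Math. Phys. \textbf{322} (2013), 697--729;
arXiv:1206.3749.

\bibitem{km} M.~Kontsevich, Yu.~Manin, Gromov-Witten classes, quantum
cohomology, and enumerative geometry, Comm. Math. Phys. \textbf{164} (1994),
525--562.

\bibitem{ls} A.~Losev, S.~Shadrin, From Zwiebach invariants to Getzler relation,
Comm. Math. Phys. \textbf{271} (2007), 649--679.

\bibitem{lss} A.~Losev, S.~Shadrin, I.~Shneiberg, Tautological relations in
Hodge field theory, Nuclear Phys.~B \textbf{786} (2007), 267--296;
arXiv:0704.1001.

\bibitem{s} S.~Shadrin, A definition of descendants at one point in graph
calculus, arXiv:math/0507106.

\bibitem{sbcov} S.~Shadrin, BCOV theory via Givental group action on
cohomological field theories, Mosc. Math. J. \textbf{9} (2009), 411--429;
arXiv:0810.0725.

\bibitem{ss} S.~Shadrin, I.~Shneiberg, Belorousski-Pandharipande relation in
dGBV algebras, J. Geom. Phys. \textbf{57} (2007), 597--615.

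\bibitem{tel} C.~Teleman, The structure of 2D semi-simple field theories,
Invent. Math. \textbf{188} (2012), 525--588.

\bibitem{t} U.~Tillmann, Vanishing of the Batalin-Vilkovisky algebra structure
for TCFTs, Comm. Math. Phys. \textbf{205} (1999), 283--286.

\end{thebibliography}

\end{document}
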